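\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\err}{\operatorname{\mathsf{err}}}
\newcommand{\so}{\sigma_{\mathsf{SO}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\title{Quasi-Monte Carlo Beyond Hardy--Krause via Halving Batches:\\
A Short Proof That $(1+\eps)n$ Samples Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

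\begin{document}
\maketitle

\begin{abstract}
Ezeunala, Jha, and Jiang~\cite{EJJ26} proved that $(1+\eps)n$ i.i.d.\ uniform samples from $[0,1)^d$ can be thinned online to $n$ points with integration error $\widetilde O_{d,\eps}(\so(f)/n)$, where $\so$ is the smoothed-out variation of Bansal and Jiang~\cite{BJ25}.

We give a short, self-contained proof of this theorem using a different thinning rule. Points are retained in batches of halving size. Each batch is drawn i.i.d.\ from a density that cancels, in expectation, the coarse Haar discrepancies of the earlier batches. The analysis consists of a telescoping identity, Bernstein's inequality, and a one-dimensional estimate. For a prescribed $n$, the same set of $n$ points has:
\begin{enumerate}
\item mean-squared error $O_d(\eps^{-2}\log^d n)\cdot\so^2(f)/n^2$, which is the sharper of the two bounds stated in~\cite{EJJ26};
\item star discrepancy $O_d(\eps^{-1}\log^{d+1/2}n)$ with high probability.
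\end{enumerate}
The algorithm is online, keeps at least one of any two consecutive samples, and takes polylogarithmic time per sample.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}
\newpage

\section{Introduction}\label{sec:intro}

Let $f$ be a real function on $[0,1)^d$ with integral $\bar f$. An $n$-point set $A$ estimates $\bar f$ with error $\err(A,f):=n^{-1}\sum_{\bz\in A}f(\bz)-\bar f$. We are interested in making this error small when the points of $A$ must be selected from a stream of random samples.

\textbf{Monte Carlo and Quasi-Monte Carlo Methods.}
Keeping the first $n$ samples gives error of order $n^{-1/2}$. Quasi-Monte Carlo (QMC) methods do better by using sets of small \emph{star discrepancy}
\[
D^\star(A):=\sup_R\big||A\cap R|-n|R|\big|,
\]
where $R$ ranges over the anchored boxes $\prod_{a=1}^d[0,u_a)$ with $u_a\in[0,1]$. The Koksma--Hlawka inequality bounds the error by $D^\star(A)/n$ times the Hardy--Krause variation of $f$ (see \cite{DP10}). However, this variation is large for oscillating $f$, and the classical low-discrepancy sets cannot be found among random samples.

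\textbf{Beyond Hardy--Krause.}
For $\bk\in\Z^d$, put $e_\bk(\bx):=\exp(2\pi\sqrt{-1}\langle\bk,\bx\rangle)$ and $r(\bk):=\prod_{a=1}^d\max(1,|k_a|)$. Bansal and Jiang~\cite{BJ25} defined the \emph{smoothed-out variation} of $f=\sum_\bk\widehat f_\bk e_\bk$ by
\[
\so^2(f):=\sum_{\bk\neq\mathbf 0}r(\bk)\,|\widehat f_\bk|^2 .
\]
The $\ell_2$ Hardy--Krause variation has $r(\bk)^2$ in place of $r(\bk)$. They showed how to select, from $n^2$ samples, $n$ points with error $\widetilde O_d(\so(f)/n)$.\footnote{We write $O_d(\cdot)$ to suppress factors $\exp(O(d))$. A tilde also suppresses $(\log n)^{O(d)}$, and a subscript $\eps$ suppresses powers of $1/\eps$.} Ezeunala, Jha, and Jiang then removed almost all of the oversampling.

\begin{theorem}[{\cite[Theorem 1.2]{EJJ26}}]\label{thm:EJJ}
For every constant $\eps\in(0,1)$ and every $n$, a randomized online algorithm selects, with high probability, a set $A$ of $n$ out of $(1+\eps)n$ i.i.d.\ uniform samples such that $\E[\err(A,f)^2]\le\widetilde O_{d,\eps}(\so^2(f)/n^2)$ for all $f\in L^2([0,1)^d)$. It keeps at least one of any two consecutive samples and takes $\widetilde O_d(1)$ time per sample.
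\end{theorem}

Their proof, the only earlier one we know of, gives the factor $\log^{2d}n$. They also state, without details, that combining it with a second algorithm of theirs gives $\log^dn$.

\subsection{Our Results}

We give a simpler proof of Theorem~\ref{thm:EJJ}, which yields the factor $\log^d n$ directly. Throughout, $\ell:=\lfloor\log_2n\rfloor+1$, so that $2^{\ell-1}\le n<2^\ell$.

\begin{restatable}[Integration error]{theorem}{MainThm}\label{thm:main}
Let $d,n\ge1$ and $\eps\in(0,1)$. There is a randomized algorithm that reads at most $(1+\eps)n$ i.i.d.\ uniform samples from $[0,1)^d$ and always outputs a set $A$ of $n$ of them, such that for every $f\in L^2([0,1)^d)$,
\[
\E\big[\err(A,f)^2\big]\le O_d(\eps^{-2}\ell^d)\cdot\frac{\so^2(f)}{n^2}.
\]
The algorithm decides on each sample when it arrives, keeps at least one of any two consecutive samples, and takes $\widetilde O_d(1)$ time per sample in the worst case.
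\end{restatable}

\textbf{Low-Discrepancy Point Sets.}
The second theorem of~\cite{EJJ26} uses a separate algorithm to reach star discrepancy $O_{d,\eps}(\log^{d+1}n)$. For a prescribed $n$, our algorithm already does slightly better.

\begin{restatable}[Star discrepancy]{theorem}{DiscThm}\label{thm:disc}
With probability at least $1-2n^{-2}-e^{-\eps n/6}$, the set $A$ of Theorem~\ref{thm:main} satisfies $D^\star(A)\le O_d(\eps^{-1}\ell^{d+1/2})$.
\end{restatable}

Both theorems concern the final set of $n$ points, as does Theorem~\ref{thm:EJJ}. The analysis in~\cite{EJJ26} also controls intermediate times, and its authors indicate how to obtain an infinite sequence. Our rule depends on the number of points still to be chosen, and we make no claim about sequences.

\textbf{Roadmap.}
Section~\ref{sec:prelim} fixes notation and recalls the thinning step. Section~\ref{sec:qmc} proves Theorem~\ref{thm:main}. Section~\ref{sec:disc}, which is not needed for that proof, derives Theorem~\ref{thm:disc}.

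\subsection{Overview}

\subsubsection{The Ezeunala--Jha--Jiang Proof}

The algorithm of~\cite{EJJ26} is a randomly shifted version of the Haar-thinning strategy of Dwivedi, Feldheim, Gurel-Gurevich, and Ramdas~\cite{DFGR19}. After every step, it adjusts the sampling density according to the signs of the Haar discrepancies, so these form a system of interacting random walks. The analysis has four parts. An exponential potential bounds the variance of each walk. A symmetry of the whole process shows that different walks are uncorrelated. A separate argument handles the fine Haar functions. Finally, a norm equivalence of Chen, Jha, and Jiang~\cite{CJJ26} converts the result to $\so$.

\subsubsection{Thinning in Halving Batches}

We change the density only $\ell$ times, so that each batch of points is conditionally i.i.d. A batch of $m$ points, drawn from a density close to $1$, can cancel in expectation the discrepancies of about $m/\mathrm{polylog}(n)$ Haar functions at once. We make it cancel the coarsest ones. On those functions the past is erased, and only the sampling noise of the current batch remains. The next batch is half as large and repeats this for about half as many functions.

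The final error is then an explicit sum of centered terms, one for each point. Their orthogonality is automatic, so no potential function or symmetry argument is needed, and one formula covers coarse and fine scales. It also explains the weight in $\so$. Roughly speaking, the mode $e_\bk$ is corrected until $r(\bk)\,\mathrm{polylog}(n)$ points remain, and its final discrepancy is the Monte Carlo noise of those last points.

\subsection{Further Related Work}

\textbf{Ingredients from Earlier Work.}
The thinning step and the use of Haar functions to steer it come from~\cite{DFGR19}. Densities that are linear in the Haar discrepancies appear in the linear-feedback algorithm of~\cite{EJJ26}, which updates after every step with a fixed gain. Random shifts go back to Cranley and Patterson~\cite{CP76} and are used in \cite{BJ25,CJJ26,EJJ26}. Lemma~\ref{lem:modes} is essentially the upper bound in the equivalence of~\cite{CJJ26}; we prove it here. What we add is the halving schedule with exact cancellation, and the resulting identity (Lemma~\ref{lem:cancel}).

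\textbf{Multistage Methods.}
Geometric sample sizes paired with nested projections are familiar from multilevel Monte Carlo~\cite{Hei01}, and in particular from Krieg's algorithm for $L^2$-approximation~\cite{Kri19}. There the corrections are applied to the estimator, whereas ours are applied to the sampling density. Multistage thinning was used for balls and bins by Feldheim, Gurel-Gurevich, and Li~\cite{FGL21}. In the two-sample thinning model of Smirnov and Vershynin (see~\cite{SV26}), Lei~\cite{Lei26} exploits a known horizon through a terminal cancellation on the line. He also obtains the exponent $d+1/2$ in that model, using a Metropolis rule.

\section{Preliminaries}\label{sec:prelim}

Integrals are over the unit cube, and points are added modulo $1$.

\textbf{Haar Functions.}
On $[0,1)$, the Haar function of scale $0$ is the constant $1$. For $j\ge1$, each dyadic interval of length $2^{1-j}$ supports one Haar function of scale $j$, equal to $2^{(j-1)/2}$ on its left half and $-2^{(j-1)/2}$ on its right half. Products of $d$ such functions form an orthonormal basis of $L^2([0,1)^d)$. Each product has a scale $\bj\in\Z_{\ge0}^d$, and we put $|\bj|:=j_1+\dots+j_d$.

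There are at most $2^{|\bj|}$ Haar functions of scale $\bj$. Their supports partition the cube, and the sum of their squares at any point equals their number. Let $\Delta_\bj$ be the orthogonal projection onto their span. It acts on a product function $\prod_a v_a(x_a)$ by applying $\Delta_{j_a}$ to each factor. In one dimension, $\Delta_0+\dots+\Delta_j$ averages over the dyadic intervals of length $2^{-j}$.

\textbf{Tail Bounds.}
By Chernoff's bound, a binomial variable of mean $m$ exceeds $2m$ with probability at most $e^{-m/3}$. We also use the following inequality. Section~\ref{sec:qmc} needs it only for independent summands, where it is Bernstein's inequality.

\begin{theorem}[Freedman~\cite{Fre75}]\label{thm:freedman}
Let $X_1,\dots,X_m$ be real martingale differences such that, almost surely, $|X_t|\le M$ for all $t$ and the conditional variances sum to at most $V$. Then for $\lambda>0$,
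\[
\Pr\Big(\Big|\sum_tX_t\Big|\ge\lambda\Big)\le2\exp\Big(-\frac{\lambda^2}{2V+2M\lambda/3}\Big).
\]
\end{theorem}

\subsection{The Thinning Step}\label{subsec:step}

We use the step of~\cite{DFGR19}, clipped so that it is defined for any real \emph{target} function $\mu$ with $\int\mu=1$. Let $p(\bx)$ be the number in $[1-\eps/2,1]$ closest to $\mu(\bx)-\eps/4$. Read a sample $\bx$ and keep it with probability $p(\bx)$. If it is discarded, keep the next sample.

The step discards a sample with probability at most $\eps/2$, and the point it keeps has density
\[
\nu=p+1-\int p\ \le\ 2 .
\]
Call $\mu$ \emph{admissible} if $|\mu-1|\le\eps/4$ everywhere. In that case $p=\mu-\eps/4$, and so $\nu=\mu$.

\section{QMC Beyond Hardy--Krause via Halving Batches}\label{sec:qmc}

This section proves the main theorem, which we recall.

\MainThm*

\subsection{The Halving-Batch Algorithm}\label{subsec:alg}

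Let $b$ be the least integer with $2^b\ge1200\,d\,\eps^{-2}\ell^d$. Let $\cH_i$ be the set of Haar functions whose scale satisfies $1\le|\bj|\le i-b$, and let $P_i$ be the orthogonal projection onto their span. The sets $\cH_i$ increase with $i$, and $P_i=0$ for $i\le b$.

\textbf{The Strategy.}
We retain batches $Z_{\ell-1},Z_{\ell-2},\dots,Z_0$, in this order. The first has $n-2^{\ell-1}+1\le2^{\ell-1}$ points and every later $Z_i$ has $2^i$ points, for a total of $n$. Write
\[
S_i(g):=\sum_{\bz\in Z_{\ell-1}\cup\dots\cup Z_i}g(\bz),\qquad S_\ell(g):=0 .
\]
Every point of $Z_i$ is produced by a thinning step with the same target,
\begin{equation}\label{eq:target}
\mu_i:=1-2^{-i}\sum_{H\in\cH_i}S_{i+1}(H)\,H .
\end{equation}
Note that $\int\mu_i=1$ and $\mu_{\ell-1}=1$.

\textbf{The Algorithm.}
Draw a uniform shift $\bs\in[0,1)^d$ and feed the strategy $\bx-\bs$ in place of each sample $\bx$. Retain $\bx$ whenever the strategy keeps $\bx-\bs$. Once $\lfloor\eps n\rfloor$ samples have been discarded, override the strategy and keep every sample until there are $n$ points.

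The lemmas below concern the strategy itself, run on an unlimited stream with no override. The shift and the override enter only in the proofs of the two theorems.

\subsection{Each Batch Cancels the Earlier Ones}

Given the earlier batches, the points of $Z_i$ are i.i.d.\ with a density $\nu_i\le2$, which equals $\mu_i$ when $\mu_i$ is admissible. For a bounded, possibly complex, function $g$, define the \emph{noise} of the batch by
\[
N_i(g):=\sum_{\bz\in Z_i}\Big(g(\bz)-\int g\,\nu_i\Big).
\]
Each summand has conditional mean zero and conditional variance at most $\int|g|^2\nu_i\le2\|g\|_2^2$. This gives the following, whether or not the targets are admissible.

\begin{observation}\label{obs:noise}
For fixed bounded functions $g_0,\dots,g_{\ell-1}$, the sum $\sum_iN_i(g_i)$ consists of $n$ martingale differences whose conditional variances add up to at most $\sum_i2^{i+1}\|g_i\|_2^2$.
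\end{observation}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $g$ be bounded with $\int g=0$. If $\mu_i$ is admissible, then
\begin{equation}\label{eq:step}
S_i(g)=N_i(g)+S_{i+1}(g-P_ig).
\end{equation}
If all the targets are admissible, then
\begin{equation}\label{eq:telescope}
S_0(g)=\sum_{i=0}^{\ell-1}N_i(g-P_{i-1}g).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:target}, we have $|Z_i|\int g\mu_i=-S_{i+1}(P_ig)$; for the first batch, both sides are zero. Substituting this into $S_i(g)=S_{i+1}(g)+N_i(g)+|Z_i|\int g\mu_i$ gives \eqref{eq:step}.

Now let $g_i:=g-P_{i-1}g$. These functions have mean zero and $g_0=g$. Since the projections are nested, $g_i-P_ig_i=g_{i+1}$. Hence \eqref{eq:step} reads $S_i(g_i)-S_{i+1}(g_{i+1})=N_i(g_i)$, and summing over $i$ gives \eqref{eq:telescope}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Two estimates are needed to apply \eqref{eq:telescope}. Both are proved in Section~\ref{subsec:lemmas}.

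\begin{lemma}[Admissibility]\label{lem:admissible}
With probability at least $1-n^{-2}$, all the targets $\mu_i$ are admissible.
\end{lemma}

\begin{lemma}[Haar tails of a Fourier mode]\label{lem:modes}
For every $\bk\ne\mathbf 0$,
\[
\sum_{i=0}^{\ell-1}2^i\,\|e_\bk-P_{i-1}e_\bk\|_2^2\le2^{b+1}\,19^d\,r(\bk).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the output as $A=Z+\bs$. Given $\bs$, the shifted samples are i.i.d.\ uniform, so $Z$ is independent of $\bs$. For fixed $Z$, the function $\bs\mapsto\err(Z+\bs,f)$ has mean zero, and its Fourier coefficient at $\bk\neq\mathbf 0$ is $n^{-1}\widehat f_\bk\sum_{\bz\in Z}e_\bk(\bz)$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\E\big[\err(A,f)^2\big]=\frac1{n^2}\sum_{\bk\ne\mathbf 0}|\widehat f_\bk|^2\;\E\Big|\sum_{\bz\in Z}e_\bk(\bz)\Big|^2 .
\end{equation}

Run the strategy without the override on the same shifted samples and coins. Let $\cE$ be the event that, in this run, all targets are admissible and at most $\eps n$ samples are discarded. The number of discards is dominated by a $\mathrm{Bin}(n,\eps/2)$ variable. Lemma~\ref{lem:admissible}, Chernoff's bound, and $e^{-x}\le x^{-2}$ give
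\begin{equation}\label{eq:fail}
\Pr(\cE^c)\le n^{-2}+e^{-\eps n/6}\le37/(\eps n)^2 .
\end{equation}
On $\cE$ the override changes nothing, so \eqref{eq:telescope} gives $\sum_{\bz\in Z}e_\bk(\bz)=\sum_iN_i(e_\bk-P_{i-1}e_\bk)$. Off $\cE$, the left-hand side has modulus at most $n$. Martingale differences are orthogonal, so Observation~\ref{obs:noise} and Lemma~\ref{lem:modes} yield
\begin{align*}
\E\Big|\sum_{\bz\in Z}e_\bk(\bz)\Big|^2
&\le\E\Big|\sum_iN_i(e_\bk-P_{i-1}e_\bk)\Big|^2+n^2\Pr(\cE^c)\\
&\le2^{b+2}\,19^d\,r(\bk)+37\eps^{-2}
\ \le\ 10^4\,d\,19^d\,\eps^{-2}\ell^d\,r(\bk).
\end{align*}
Inserting this into \eqref{eq:parseval} proves the error bound.

By construction, the algorithm is online, keeps the sample after each discarded one, and reads at most $n+\lfloor\eps n\rfloor$ samples. For the running time, a point lies in the supports of at most $\ell^d$ functions of $\cH_{\ell-1}$, one per scale. Only these are needed to evaluate $\mu_i$ at the point or to record it. For each Haar function met so far, store in a balanced search tree its running sum, the last batch in which the sum was updated, and its value at the start of that batch. This determines $S_{i+1}(H)$ at any moment of batch $i$, so each sample costs $O(\ell^d)$ tree operations.
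\end{proof}

\subsection{Proofs of the Two Estimates}\label{subsec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
Fix $i\le\ell-2$, and put $K_\bx:=\sum_{H\in\cH_i}H(\bx)H$, so that $\mu_i(\bx)=1-2^{-i}S_{i+1}(K_\bx)$. Since $P_{i+1}K_\bx=K_\bx$, equation \eqref{eq:step} gives $S_{i+1}(K_\bx)=N_{i+1}(K_\bx)$ whenever $\mu_{i+1}$ is admissible. So if $\mu_i$ is the first inadmissible target of the run, then
\begin{equation}\label{eq:bad}
|N_{i+1}(K_\bx)|>\eps\,2^{i-2}\qquad\text{for some }\bx .
\end{equation}

At most $\ell^{d-1}$ scales have any given value of $|\bj|<\ell$, so $|\cH_i|\le D:=\ell^{d-1}2^{i-b+1}$. Also $\sum_{H\in\cH_i}H^2=|\cH_i|$ everywhere. Hence $\|K_\bx\|_2^2\le D$ by orthonormality, and $\|K_\bx\|_\infty\le D$ by Cauchy--Schwarz.

Given the earlier batches, $N_{i+1}(K_\bx)$ is therefore a sum of at most $2^{i+1}$ independent centered terms, each of size at most $2D$ and variance at most $2D$. For a fixed $\bx$, Bernstein's inequality bounds the probability of the inequality in \eqref{eq:bad} by
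\[
2\exp\Big(-\frac{\eps^24^{i-2}}{9\cdot2^iD}\Big)
=2\exp\Big(-\frac{\eps^22^b}{288\,\ell^{d-1}}\Big)\le2e^{-4d\ell}.
\]
The function $K_\bx$ depends only on which of the $2^{d\ell}$ dyadic cubes of side $2^{-\ell}$ contains $\bx$. A union bound over these cubes and over $i$ gives failure probability at most $2\ell\,2^{d\ell}e^{-4d\ell}\le2^{-2\ell}\le n^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:modes}]
As $e_\bk$ has mean zero, $\|e_\bk-P_{i-1}e_\bk\|_2^2=\sum_{|\bj|\ge i-b}\|\Delta_\bj e_\bk\|_2^2$. Summing over $i$ first, the left-hand side of the lemma is at most
\[
\sum_\bj2^{|\bj|+b+1}\|\Delta_\bj e_\bk\|_2^2
=2^{b+1}\prod_{a=1}^d\ \sum_{j\ge0}2^j\|\Delta_je_{k_a}\|_2^2 .
\]
Consider one factor, with frequency $k$, and let $\kappa:=2\pi\max(1,|k|)$. The terms with $2^j\le\kappa$ contribute at most $\kappa$, because $\sum_j\|\Delta_je_k\|_2^2=1$.

Now let $2^j>\kappa$. On each dyadic interval of length $2^{1-j}$, the $\kappa$-Lipschitz function $e_k$ is within $\kappa2^{-j}$ of its value at the midpoint. Since $\Delta_j$ annihilates functions that are constant on these intervals, $\|\Delta_je_k\|_2\le\kappa2^{-j}$. These terms contribute at most $\kappa^2\sum_{2^j>\kappa}2^{-j}\le2\kappa$. The factor is thus at most $3\kappa\le19\max(1,|k|)$.
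\end{proof}

\section{Star Discrepancy \texorpdfstring{$O_{d,\eps}(\log^{d+1/2}n)$}{O(log\^{}(d+1/2) n)} from the Same Algorithm}\label{sec:disc}

We now apply \eqref{eq:telescope} to boxes instead of Fourier modes.

\DiscThm*

A \emph{grid box} is an anchored box whose side lengths are multiples of $2^{-\ell}$.

\begin{lemma}[Haar tails of a box]\label{lem:box}
Let $R$ be a grid box, $g:=\mathbf 1_R-|R|$, and $g_i:=g-P_{i-1}g$. Then
\[
\|g_i\|_\infty\le(\ell+1)^{d-1}\qquad\text{and}\qquad\|g_i\|_2^2\le(\ell+1)^{d-1}2^{b+1-i}.
\]
\end{lemma}

\begin{proof}
Let $v=\mathbf 1_{[0,u)}$ be a factor of $\mathbf 1_R$. For $j\ge1$, the function $\Delta_jv$ is bounded by $1/2$ and vanishes outside one dyadic interval of length $2^{1-j}$. It is zero for $j>\ell$. Thus $\|\Delta_jv\|_\infty\le1$ and $\|\Delta_jv\|_2^2\le2^{-j}$ for all $j\ge0$. Moreover, each tail $\sum_{j\ge q}\Delta_jv$ is either $v$ or $v$ minus a local average of $v$, so it is bounded by $1$.

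We have $g_i=\sum_{|\bj|\ge m}\Delta_\bj\mathbf 1_R$ with $m:=\max(1,i-b)$. Group the terms by $(j_1,\dots,j_{d-1})\in\{0,\dots,\ell\}^{d-1}$. Within a group, the sum over $j_d$ is a tail, so the group is bounded by $1$ pointwise. Its squared $L^2$ norm is at most $\sum_{q\ge m}2^{-q}\le2^{b+1-i}$. There are $(\ell+1)^{d-1}$ groups, and they are orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let $Z$ and $\cE$ be as in Section~\ref{subsec:proof}, and fix a grid box $R$. On $\cE$, equation \eqref{eq:telescope} gives $|Z\cap R|-n|R|=\sum_iN_i(g_i)$. By Observation~\ref{obs:noise} and Lemma~\ref{lem:box}, Theorem~\ref{thm:freedman} applies to the right-hand side with
\[
M=2(\ell+1)^{d-1},\qquad V=\ell(\ell+1)^{d-1}2^{b+2}=O_d(\eps^{-2}\ell^{2d}).
\]
For a suitable $\lambda=O\big(\sqrt{Vd\ell}+Md\ell\big)=O_d(\eps^{-1}\ell^{d+1/2})$, the sum therefore exceeds $\lambda$ in absolute value with probability at most $2e^{-4d\ell}$. There are $2^{d\ell}$ nonempty grid boxes. By a union bound and \eqref{eq:fail}, with probability at least $1-2n^{-2}-e^{-\eps n/6}$, we have $\big||Z\cap R|-n|R|\big|\le\lambda$ for all of them.

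Every anchored box lies between two grid boxes whose volumes differ by at most $d2^{-\ell}\le d/n$, so $D^\star(Z)\le\lambda+d$. Finally, the indicator of an interval shifted modulo $1$ is a signed sum of at most three functions $\mathbf 1_{[0,u)}$. Hence $D^\star(A)=D^\star(Z+\bs)\le3^dD^\star(Z)$.
\end{proof}

\end{document}
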